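\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\re}[1]{\textbf{(\ref{#1})}}
\newenvironment{stmt}[1]{\par\medskip\refstepcounter{equation}\noindent
  \textbf{(\theequation) #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bE}{\mathbf E}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\begin{center}
Claude\\
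Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Reducible spectral curves and the cohomology\smallskip\\
ring of the moduli space of rank 2 Higgs bundles}

\bigskip\bigskip

\noindent Fix a smooth complex projective curve $C$ of genus $g$, a point
$p\in C$, and an integer $n\ge0$. Stable Higgs bundles of rank 2 with fixed
determinant of degree 1, whose Higgs field is trace-free and has a pole of
order at most $n$ at $p$, are parametrized by a smooth variety $\M_n$. The
group $\Sigma$ of line bundles of order dividing 2 acts on it. Hausel and
Thaddeus showed that the ring $H^*(\M_n)^\Sigma$ is generated by universal
classes $\al,\be,\psi_j$ \cite{gen}, and then found all the relations
\cite{ht}. This paper gives a short proof of their presentation, for all
$g$ and $n$.

The proof in \cite{ht} has to manufacture relations. It builds recursively
defined polynomials which vanish equivariantly on the fixed points of the
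$\C^\times$-action. It converts them to the desired form by generating
functions and computer-found binomial identities. It then obtains the
remaining relations by an induction which passes through the space of flat
connections.

The argument here runs in the opposite direction, and no polynomial is ever
checked directly to be a relation. Instead we observe that a relation must
pass two tests. First, it must vanish on the moduli space $\N\subset\M_n$
of stable bundles. Second, its value on a direct sum of two line bundles
must be divisible by a certain power of the equivariant parameter. This
second test is the main new point, and it comes from a Hitchin fiber whose
spectral curve is reducible. Solving the two tests is an exercise in
partial fractions, and the polynomials of Hausel and Thaddeus appear as the
solutions. The total Betti number of $\M_n$ is then so small that all these
polynomials must be relations. The same count shows that the universal
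classes generate, so the generation theorem is proved rather than assumed.

Section \ref{prelim} collects the results we quote. Apart from the
existence and basic properties of $\M_n$, they concern only stable bundles.
The theorem is stated in \S\ref{state}. The second test is established in
\S\ref{hecke}, the two tests are solved in \S\ref{solve}, and dimensions
are counted in \S\ref{count}. These pieces are assembled in \S\ref{wrap},
and \S\ref{other} explains what is owed to earlier work.

\emph{Notation and conventions.} Cohomology has rational coefficients. We
fix a basis $e_1,\dots,e_{2g}$ of $H^1(C)$ which is symplectic, with
$e_je_{j+g}=\sigma$ the class of a point. We write $K(n)=K\otimes\mathcal
O(np)$ and
\[ \ell=\deg K(n)=2g-2+n. \]
The $m$th symmetric product of $C$ is $C_m$, taken to be empty for $m<0$.
We put $x_+=\max(x,0)$, and $1/k!=0$ for $k<0$. Divisibility by $y^k$ is no
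condition if $k\le0$. The genera $0$ and $1$ are allowed throughout.

\section{Preliminaries}\label{prelim}

Fix a line bundle $\Xi$ of degree 1 on $C$. Our Higgs bundles are pairs
$(E,\phi)$, where $E$ has rank 2 and determinant $\Xi$, and $\phi\in
H^0(\End E\otimes K(n))$ has trace zero. Such a pair is stable if every
$\phi$-invariant line subbundle has degree $\le0$. The stable pairs have a
smooth quasi-projective moduli space $\M_n$ with a universal bundle $\bE$,
and the Hitchin map $(E,\phi)\mapsto\det\phi$ is proper \cite{hit,nit}. The
locus $\phi=0$ is $\N$, written $\N^g$ when the genus matters. Thus $\N^0$
is empty and $\N^1$ is a point.

The universal classes are defined by
\begin{equation}\label{univ}
c_2(\End\bE)=2\al\sigma-\be+4\sum_{j=1}^{2g}\psi_je_j .
\end{equation}
They are invariant under $\Sigma$, which acts by tensor product. Put
$\ga=-2\sum_{j=1}^g\psi_j\psi_{j+g}$, so that
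$(\sum\psi_je_j)^2=\ga\sigma$.

We use the same letters for the generators of the free graded-commutative
algebra $R=\Q[\al,\be]\otimes\La^*(\psi)$. A \emph{relation} on $\M_n$ or
$\N$ is an element of $R$ which vanishes in its cohomology. The group
$\Gamma=\mathrm{Sp}(2g,\Z)$ acts on $R$, fixing $\al$ and $\be$ and acting
on the $\psi_j$ by the standard representation. Let $\La^k_0(\psi)$ be the
kernel of $\ga^{g+1-k}$ on $\La^k(\psi)$. The Lefschetz decomposition of
the exterior algebra gives
\begin{equation}\label{lef}
R=\bigoplus_{k=0}^g\La^k_0(\psi)\otimes S_{g-k},
\qquad\text{where}\quad S_g=\Q[\al,\be,\ga]/(\ga^{g+1}).
\end{equation}

Two classical facts about $\N$ will be needed. Let $J_g\subset S_g$ be the
ideal of relations between $\al,\be,\ga$ on $\N^g$.

\begin{stmt}{Theorem (King--Newstead \cite{kn})}\label{kn}
The map $R\to H^*(\N^g)$ is surjective, with kernel
$\bigoplus_k\La^k_0(\psi)\otimes J_{g-k}$. Moreover
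$\dim S_g/J_g=\binom{g+2}3$.
\end{stmt}

\begin{stmt}{Theorem (Thaddeus \cite{cft})}\label{int}
If $g\ge1$, $t\le g$ and $r+2s+3t=3g-3$, then
\[ \al^r\be^s(2\ga)^t\,[\N^g]=(-1)^t\frac{r!}{(g-t)!}\;\kappa_{r+t+1-g}. \]
Here $\kappa_q=0$ for $q<0$, and
$\kappa_q=(-1)^g4^{g-1}g!\,(2^q-2)B_q/q!$ for $q\ge0$, with $B_q$ the
Bernoulli number.
\end{stmt}

Sign conventions for $\ga$ vary; in ours, $\al^3,\al\be,\ga$ evaluate to
$4,-4,4$ on $\N^2$. Of the constants $\kappa_q$ with $q\ge0$, we need to
know only that $\kappa_0\ne0$.

\section{Statement of the main result}\label{state}

Call a triple $(r,s,t)$ of non-negative integers \emph{admissible} if
$r+3s+3t>3g-3+n$ and $r+2s+2t\ge2g-2+n$. Equivalently,
\begin{equation}\label{adm}
r+2s+2t\ \ge\ \ell+(g-s-t)_+ .
\end{equation}
For such a triple put $c=r+3s+2t-\ell$, and note that $c\ge s$. Following
\cite{ht}, define
\begin{equation}\label{rho}
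\rho^c_{r,s,t}=\sum_{i=0}^{\min(r,s)}(c-i)!\,
\frac{\al^{r-i}}{(r-i)!}\,\frac{\be^{s-i}}{(s-i)!}\,\frac{(2\ga)^{t+i}}{i!},
\end{equation}
and let $I^g_n\subset\Q[\al,\be,\ga]$ be the ideal generated by these
polynomials and $\ga^{g+1}$.

\begin{stmt}{Theorem (Hausel--Thaddeus)}\label{main}
For all $g,n\ge0$, the universal classes induce an isomorphism of
$\Gamma$-algebras
\[ \bigoplus_{k=0}^g\La^k_0(\psi)\otimes\Q[\al,\be,\ga]/I^{g-k}_{n+k}
\ \cong\ H^*(\M_n)^\Sigma. \]
\end{stmt}

The proof will also give a second description of the relations. Let
$\La^*(\xi)$ be the exterior algebra on $\xi_1,\dots,\xi_{2g}$, and let
$\theta=\sum_{j=1}^g\xi_j\xi_{j+g}$. Define a ring homomorphism
$f\mapsto\hat f$ from $R$ to $\La^*(\xi)[\delta,y]$ by
\begin{equation}\label{hat}
\hat\al=\theta+\delta y,\qquad\hat\be=y^2,\qquad
\hat\psi_j=\tfrac12y\xi_j;\qquad\text{thus}\quad 2\hat\ga=-y^2\theta.
\end{equation}
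It takes $S_g$ into $\Q[\theta,\delta,y]/(\theta^{g+1})$.

\begin{stmt}{Theorem}\label{crit}
An element $f\in R$ is a relation on $\M_n$ if and only if it is a relation
on $\N$ and $y^\ell$ divides $\hat f$.
\end{stmt}

\section{A family of Hecke modifications}\label{hecke}

This section proves the easier direction of \re{crit}.

\begin{stmt}{Proposition}\label{div}
If $f\in R$ is a relation on $\M_n$, then $y^\ell$ divides $\hat f$.
\end{stmt}

We may suppose that $\ell\ge1$. Choose $\omega\in H^0(K(n))$ whose divisor
$D=p_1+\dots+p_\ell$ is reduced. This is possible by Bertini's theorem if
$n\ne1$, since $K(n)$ then has no base points. If $n=1$, add $p$ to a
general canonical divisor.

Let $\cP$ be the Poincar\'e bundle on $\Jac\times C$ which is trivial on
$\Jac\times\{p\}$, where $\Jac$ is the Jacobian of degree 0. Writing
$2c_1(\cP)=\sum\xi_je_j$ identifies $H^*(\Jac)$ with $\La^*(\xi)$. Fix an
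integer $d\ge1$, and put
\[ L_1=\cP(dp),\qquad L_2=\cP^{-1}\otimes\Xi(D-dp),\qquad V=L_1\oplus L_2. \]
Let the circle $T$ act on $L_1$ with weight 0 and on $L_2$ with weight 1.
Let $y\in H^2(BT)$ be the Chern class of the representation of weight 1.

Let $X\to\Jac$ be the $(\mathbb P^1)^\ell$-bundle whose points are choices
of a line $x_i\subset V_{p_i}$ for each $i$. On $X\times C$, let
$E\subset V$ be the locally free sheaf of sections whose value at each
$p_i$ lies in $x_i$. Its determinant is $\Xi$ on every copy of $C$. Since
$\omega$ vanishes on $D$, the map $\phi=\diag(\omega,-\omega)$ takes $V$
into $V(-D)\otimes K(n)\subset E\otimes K(n)$. So $(E,\phi)$ is a family of
Higgs bundles parametrized by $X$, and $T$ acts on the family preserving
$\phi$.

Choose Hermitian metrics on $L_1$ and $L_2$, and define a $T$-invariant
function on $X$ by
\[ \mu=\sum_{i=1}^\ell\frac{|v_i''|^2}{|v_i'|^2+|v_i''|^2}, \]
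where $(v_i',v_i'')\in L_1\oplus L_2$ spans $x_i$.

\begin{stmt}{Lemma}\label{stab}
The Higgs bundle $(E,\phi)$ is stable wherever $d-1<\mu<d$.
\end{stmt}

\begin{pf}
Away from $D$ the eigenvalues of $\phi$ are distinct, so the only invariant
line subbundles are $E\cap L_1$ and $E\cap L_2$. Their degrees are
\[ d-\#\{i:x_i\ne L_1\}\quad\text{and}\quad 1-d+\#\{i:x_i=L_2\}. \]
Since $\#\{i:x_i=L_2\}\le\mu\le\#\{i:x_i\ne L_1\}$, both degrees are less
than 1.
\end{pf}

Applying \re{univ} to the equivariant class $c_2(\End E)$ gives a ring
homomorphism $R\to H^*_T(X)$, which we write $f\mapsto f_X$. The fixed
components of $X$ are indexed by subsets $A\subset\{1,\dots,\ell\}$: the
component $X_A\cong\Jac$ is the locus where $x_i=L_2$ for $i\in A$ and
$x_i=L_1$ for $i\notin A$. On it $\mu=|A|$.

\begin{stmt}{Lemma}\label{restr}
The normal bundle of $X_A$ has equivariant Euler class $(-1)^{|A|}y^\ell$.
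The restriction of $f_X$ to $X_A$ is the value of $\hat f$ at
$\delta=2(d-|A|)-1$.
\end{stmt}

\begin{pf}
The normal bundle is $\bigoplus_i\Hom(x_i,V_{p_i}/x_i)$. As $c_1(\cP)$
vanishes on $\Jac\times\{p_i\}$, the $i$th summand has Chern class $-y$ if
$i\in A$, and $y$ otherwise.

Over $X_A$, the bundle $E$ is the direct sum of $L_1(-\sum_{i\in A}p_i)$
and $L_2(-\sum_{i\notin A}p_i)$. The difference of their equivariant Chern
classes is $\delta\sigma+\sum\xi_je_j-y$, with $\delta$ as stated. Using
$(\sum\xi_je_j)^2=-2\theta\sigma$, we get
\[ c_2(\End E)=-\Bigl(\delta\sigma+\sum\xi_je_j-y\Bigr)^2
=2(\theta+\delta y)\sigma-y^2+2y\sum\xi_je_j. \]
Now compare \re{univ} and \re{hat}.
\end{pf}

\begin{pf}[Proof of \re{div}]
The stable locus in $X$ has a $T$-invariant classifying map to $\M_n$.
Stable Higgs bundles have only scalar automorphisms, so over this locus
$\End E$ is canonically, and hence equivariantly, the pull-back of
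$\End\bE$. Therefore $f_X$ vanishes there.

By \re{stab}, $f_X$ thus vanishes on the intersection of the invariant open
sets $\{\mu<d\}$ and $\{\mu>d-1\}$, which cover $X$. The Mayer--Vietoris
sequence provides a class $f'\in H^*_T(X)$ restricting to $f_X$ on the
first set and to $0$ on the second. For any $\zeta\in H^*(\Jac)$, the
localization formula \cite{ab} and \re{restr} give
\[ \int_X\zeta f'=y^{-\ell}\int_{\Jac}\zeta\,
\sum_{i=0}^{d-1}(-1)^i\binom\ell i\,\hat f\big|_{\delta=2(d-i)-1}. \]
The left-hand side is a polynomial in $y$, since $X$ is compact. By
Poincar\'e duality on $\Jac$, the sum on the right is divisible by
$y^\ell$.

This holds for every $d\ge1$. By induction on $d$, then,
$\hat f|_{\delta=2d-1}$ is divisible by $y^\ell$ for every $d\ge1$. So the
coefficients of $1,y,\dots,y^{\ell-1}$ in $\hat f$ are polynomials in
$\delta$ with infinitely many zeros, and they vanish.
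\end{pf}

\section{Solving for the \boldmath$\rho$-classes}\label{solve}

Let $Z^g_n\subset S_g$ be the ideal of those $f\in J_g$ for which $y^\ell$
divides $\hat f$. Let $W^g_n\subset S_g$ be the \emph{linear span} of the
$\rho^c_{r,s,t}$ with $(r,s,t)$ admissible.

\begin{stmt}{Proposition}\label{alg}
$Z^g_n\subset W^g_n$.
\end{stmt}

Give $\al,\be,\ga$ the bidegrees $(1,0)$, $(0,1)$, $(1,1)$. Write the part
of $f\in S_g$ in bidegree $(a,b)$ as
\[ f_{a,b}=\sum_{j=0}^mu_j\,\al^{a-j}\be^{b-j}(2\ga)^j,\qquad m=\min(a,b,g), \]
and put $h=\min(a,g)$. We first turn the two conditions on $f$ into linear
equations for the $u_j$.

\begin{stmt}{Lemma}\label{eqs}
If $f\in Z^g_n$, then in every bidegree $(a,b)$,
\begin{align*}
&\text{\rm(i)}\quad\sum_j(-1)^ju_j\frac{(a-j)!}{(i-j)!}=0
&&\text{for all integers $i$ with } a+2b-\ell<i\le h;\\
&\text{\rm(ii)}\quad\sum_j\frac{(-1)^ju_j}{i-j}=0
&&\text{for all integers $i$ with } \max(a,b)<i\le g.
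\end{align*}
\end{stmt}

\begin{pf}
Part (i) is trivial for $i<0$, so let $0\le i\le h$. By \re{hat},
\[ \hat f_{a,b}=y^{2b}\sum_j(-1)^ju_j\,\theta^j(\theta+\delta y)^{a-j}. \]
The coefficient here of $\theta^i\delta^{a-i}y^{a+2b-i}$ is $1/(a-i)!$
times the sum in (i). No other bidegree contributes to this monomial, so
the coefficient vanishes if $a+2b-i<\ell$.

Part (ii) is empty unless $g\ge1$. By \re{int}, $f[\N^g]$ is the sum, over
the bidegrees with $a+2b=3g-3$, of
\[ \kappa_{a+1-g}\sum_j(-1)^ju_j\frac{(a-j)!}{(g-j)!}. \]
For $a<g-1$ the first factor is zero. For $a\ge g$ the second is zero, by
(i) with $i=g$, since $a+2b-\ell=g-1-n<g$. As $f[\N^g]=0$ and
$\kappa_0\neq0$, the second factor also vanishes for $a=b=g-1$. This is
(ii) for $a=b=g-1$ and $i=g$. The general case follows by applying this one
to
\[ \al^{i-1-a}\be^{i-1-b}(2\ga)^{g-i}f, \]
which also belongs to the ideal $Z^g_n$.
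\end{pf}

Now put $G=\max(b,g)$ and $N=a+2b-\ell-(g-b)_+=a+3b-\ell-G$.

\begin{stmt}{Lemma}\label{sol}
If the $u_j$ satisfy the equations of \re{eqs}, then there is a polynomial
$P$ of degree $\le N$ (zero if $N<0$) such that
\[ u_j=P(j)\,\frac{(G-j)!}{j!\,(a-j)!\,(b-j)!}\qquad\text{for } 0\le j\le m. \]
\end{stmt}

\begin{pf}
Consider the rational function
\[ \Phi(z)=\sum_{j=0}^m(-1)^ju_j\,\frac{(a-j)!}{(h-j)!}\,\frac1{z-j}. \]
For $i\le h$, the ratio $(h-j)!/(i-j)!$ is given on $0\le j\le m$ by a
polynomial in $j$ of degree exactly $h-i$. So (i) says that the residues of
$\Phi$ are orthogonal to all polynomials in $j$ of degree less than
$e=h+\ell-a-2b$. Expanding in powers of $1/z$, we find that
$\Phi(z)=O(z^{-e-1})$ at infinity; this is also true, trivially, if
$e\le0$. When (ii) is not empty we have $h=a$, so (ii) says that
$\Phi(i)=0$ for $\max(a,b)<i\le g$. Hence
\[ \Phi(z)=\frac{(-1)^mP(z)}{z(z-1)\cdots(z-m)}\prod_{\max(a,b)<i\le g}(i-z) \]
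for a polynomial $P$ of degree at most $m-e-(g-\max(a,b))_+$.

The integers $i$ with $b<i\le g$ fall into two classes: those with
$i\le a$, which satisfy $m<i\le h$, and those with $i>a$, which satisfy
$\max(a,b)<i\le g$. Each class fills the range named. Thus
$(h-m)+(g-\max(a,b))_+=(g-b)_+$, so the bound on $\deg P$ equals $N$.
Taking the residue at $z=j$ and using the same partition gives
\[ u_j=\frac{P(j)}{j!\,(a-j)!}\,\frac{(h-j)!}{(m-j)!}\prod_{\max(a,b)<i\le g}(i-j)
=\frac{P(j)}{j!\,(a-j)!}\prod_{b<i\le g}(i-j). \]
The last product is $(G-j)!/(b-j)!$.
\end{pf}

\begin{pf}[Proof of \re{alg}]
Let $f\in Z^g_n$. We show that each $f_{a,b}$ lies in $W^g_n$. Take $P$ as
in \re{sol}; we may suppose that $N\ge0$.

For $0\le t\le\min(m,N)$, the triple $(a-t,b-t,t)$ satisfies \re{adm}, and
has $c=N+G-2t$. By \re{rho}, the coefficient of
$\al^{a-j}\be^{b-j}(2\ga)^j$ in $\rho^c_{a-t,b-t,t}$ is, for $0\le j\le m$,
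\[ \frac{(N+G-t-j)!}{(j-t)!\,(a-j)!\,(b-j)!}
=P_t(j)\,\frac{(G-j)!}{j!\,(a-j)!\,(b-j)!}, \]
where
\[ P_t(z)=\prod_{i=0}^{t-1}(z-i)\,\prod_{i=1}^{N-t}(G+i-z). \]
Each $P_t$ has degree $N$, vanishes at $0,\dots,t-1$, and does not vanish
at $t$. So some linear combination of the $P_t$ agrees with $P$ at
$0,\dots,\min(m,N)$. If $N<m$, it is then equal to $P$, since both have
degree $\le N$. In any case it agrees with $P$ at $0,\dots,m$, and the same
combination of the $\rho^c_{a-t,b-t,t}$ equals $f_{a,b}$.
\end{pf}

\section{The dimension count}\label{count}

Let $\nu$ be the number of monomials $\al^r\be^s\prod_{j\in B}\psi_j$ in
$R$ with $r+2s+|B|<\ell$. The first lemma is Hitchin's calculation
\cite[\S7]{hit}, of which we need only an inequality.

\begin{stmt}{Lemma}\label{betti}
$\dim H^*(\M_n)^\Sigma\le\dim H^*(\N)+\nu$.
\end{stmt}

\begin{pf}
Let $\C^\times$ act on $\M_n$ by scaling $\phi$; this commutes with
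$\Sigma$. Since the Hitchin map is proper, the fixed-point set $F$ is
compact and every point has a limit as the scalar tends to 0. The
Bia\l ynicki-Birula decomposition \cite{bb,semi} therefore filters $\M_n$
by $\Sigma$-invariant closed subsets whose successive differences are
bundles of affine spaces over unions of components of $F$. The long exact
sequences in compactly supported cohomology, together with Poincar\'e
duality, give $\dim H^*(\M_n)^\Sigma\le\dim H^*(F)^\Sigma$.

The fixed points with $\phi=0$ form $\N$. If $(E,\phi)$ is fixed and
$\phi\ne0$, choose an isomorphism $(E,\phi)\cong(E,2\phi)$. Its eigenspaces
split $E$ as $L\oplus\Xi L^{-1}$, with $\phi$ a nonzero map
$L\to\Xi L^{-1}K(n)$. Such a pair is stable exactly when $\deg L=s+1$ for
some $s\ge0$. The divisor of $\phi$ can be any effective divisor of degree
$\ell-1-2s$. It determines $L^2$, and so determines $(E,\phi)$ up to the
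action of $\Sigma$. Hence
\[ \dim H^*(F)^\Sigma\le\dim H^*(\N)+\sum_{s\ge0}\dim H^*(C_{\ell-1-2s}). \]
Finally, $H^*(C_m)$ is the $m$th graded-symmetric power of $H^*(C)$. Its
dimension is therefore the number of pairs $(r,B)$ with $r\ge0$,
$B\subset\{1,\dots,2g\}$ and $r+|B|\le m$. So the last sum equals $\nu$.
\end{pf}

Using \re{lef}, define a linear subspace of $R$ by
$W=\bigoplus_k\La^k_0(\psi)\otimes W^{g-k}_{n+k}$.

\begin{stmt}{Lemma}\label{codim}
$\codim W\ge\dim H^*(\N)+\nu$.
\end{stmt}

\begin{pf}
The monomials $\al^r\be^s\ga^t$ with $t\le g$ are a basis of $S_g$. The
space $W^g_n$ is spanned by one element for each admissible triple with
$t\le g$, having the bidegree of the corresponding monomial. So the
codimension of $W^g_n$ is at least the number of inadmissible triples with
$t\le g$. By \re{adm} these are of two kinds.

The first kind satisfy $r+2s+2t<\ell$. For the second kind,
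$r'=r+2s+2t-\ell$ is non-negative and $r'+s+t<g$. Every non-negative triple
$(r',s,t)$ with sum less than $g$ arises in this way, because then
$2s+2t\le2g-2\le\ell$. So there are $\binom{g+2}3$ of the second kind.

Now replace $(g,n)$ by $(g-k,n+k)$, which replaces $\ell$ by $\ell-k$.
Multiply by $\dim\La^k_0(\psi)$ and sum over $k$. The triples of the second
kind contribute $\dim H^*(\N)$, by \re{kn}. Those of the first kind
contribute the total dimension of the spaces
$\al^r\be^s\ga^t\La^k_0(\psi)$ with $t\le g-k$ and $r+2s+(k+2t)<\ell$. By
the Lefschetz decomposition this is $\nu$.
\end{pf}

\section{Conclusion of the proof}\label{wrap}

\begin{pf}[Proof of \re{main} and \re{crit}]
Let $I\subset R$ be the ideal of relations on $\M_n$. Let $Z\subset R$
consist of the relations $f$ on $\N$ for which $y^\ell$ divides $\hat f$.
By \re{div}, $I\subset Z$.

Next we check that $Z\subset W$. Choose a basis of each $\La^k_0(\psi)$,
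and write $f\in Z$ as $\sum_\lambda\lambda(\psi)f_\lambda$. Here $\lambda$
runs over all the basis elements, and $f_\lambda\in S_{g-k}$ when $\lambda$
has exterior degree $k=k(\lambda)$. By \re{kn}, $f_\lambda\in J_{g-k}$.
Moreover
\[ \hat f=\sum_\lambda(y/2)^{k(\lambda)}\lambda(\xi)\,\hat f_\lambda, \]
and the elements $\lambda(\xi)\theta^t$ with $t\le g-k(\lambda)$ are a
basis of $\La^*(\xi)$. So $y^{\ell-k}$ divides $\hat f_\lambda$ in
$\Q[\theta,\delta,y]/(\theta^{g-k+1})$. Thus
$f_\lambda\in Z^{g-k}_{n+k}$, and $f\in W$ by \re{alg}.

From $I\subset Z\subset W$, together with \re{betti} and \re{codim}, we
obtain
\[ \dim R/W\le\dim R/I\le\dim H^*(\M_n)^\Sigma\le\dim H^*(\N)+\nu\le\dim R/W. \]
Equality therefore holds throughout. So $R\to H^*(\M_n)^\Sigma$ is
surjective, and $I=Z=W$. This proves \re{crit}.

In particular $W$ is an ideal, so each $W^{g-k}_{n+k}$ is closed under
multiplication by $\al$, $\be$ and $\ga$. It is therefore the image in
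$S_{g-k}$ of $I^{g-k}_{n+k}$, and $R/W\cong H^*(\M_n)^\Sigma$ is the ring
isomorphism of \re{main}. Since $W$ is $\Gamma$-invariant, the action of
$\Gamma$ on $R$ descends to $H^*(\M_n)^\Sigma$. By surjectivity it is the
only action by ring automorphisms which fixes $\al$ and $\be$ and is
standard on the $\psi_j$, so it is the action considered in \cite{ht}.
\end{pf}

\section{Relation to earlier work}\label{other}

Theorem \re{main} and the polynomials \re{rho} are due to Hausel and
Thaddeus \cite{ht}. Their proof also ends with a count of dimensions based
on Hitchin's fixed points, and it also uses the King--Newstead
decomposition and the shift from $(g,n)$ to $(g-k,n+k)$. The substitution
\re{hat} has the same form as their formula \cite[(6.1)]{ht} for the
restriction of the universal classes to a fixed component. The difference
is that we use it on split Higgs bundles with diagonal Higgs field, and let
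$\delta$ vary. No result of \cite{ht} or \cite{gen} has been used. On the
other hand, \cite{ht} constructs explicit relations in
$\C^\times$-equivariant cohomology along the way, which the present method
does not supply. The generation theorem of \cite{gen} was extended to
higher rank by Markman \cite{mark}.

The stable members of the family in \S\ref{hecke} lie in the Hitchin fiber
over $-\omega^2$, whose spectral curve is two copies of $C$ meeting at
$\ell$ nodes. Singular Hitchin fibers in rank 2 have been studied by Gothen
and Oliveira \cite{go}, and described through Hecke modifications by Horn
\cite{horn} and by Horn and M\"oller \cite{hm}. Engleman \cite{eng} uses
Hecke modifications within the nilpotent cone to compute part of the cup
product with $\al$. The localization step in the proof of \re{div} is the
vanishing case of Kalkman's residue formula \cite{kal}. Cutting a class in
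two along a level set, as we did there, is how Tolman and Weitsman
\cite{tw} describe the kernel of the Kirwan map. Chiarello, Hausel and
Szenes \cite{chs} apply Kalkman's formula to the action which scales the
Higgs field, with a view to the $P=W$ theorem.

For $n=0$, the bigrading of \S\ref{solve} is a reindexing of the grading by
degree and weight on the character variety \cite{hrv}. Shen and Zhang
\cite{sz} combine the homogeneity of the ideal of relations with
restriction to stable bundles to find a relation in higher rank. Here the
homogeneity is not assumed, but follows from the proof. The criterion
\re{crit}, and the deduction of \re{main} from it, appear to be new.

\end{document}
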